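\documentclass[12pt,a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\GammaL}{{\rm \Gamma L}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Sz}{{\rm Sz}}
\newcommand{\Ree}{{\rm Ree}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bK}{\overline{K}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Fix}{Fix}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[Locally $2$-transitive generalized quadrangles]{A local proof of the classification of finite\\ locally $2$-transitive generalized quadrangles}
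\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorem of Ostrom and Wagner (1959) on $2$-transitive projective planes rests on a study of involutions. For generalized quadrangles, as a step toward a conjecture of Kantor, Bamberg, Li and Swartz proved that a finite thick example admitting a group transitive on ordered pairs of collinear points and on ordered pairs of concurrent lines is classical or has order $(3,5)$ or $(5,3)$. Their proof reduces to almost simple groups, inspects the large maximal subgroups of these, and builds on their classification of antiflag-transitive quadrangles. We give a much shorter proof, based on involutions and on the stabilizers of one point and one line. The classification of finite simple groups enters only through the list of $2$-transitive groups, and no computer is used.
\end{abstract}

\maketitle

\section{Introduction}

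A \emph{generalized quadrangle} is a geometry of points and lines in which two points lie on at most one line and the following holds.
\begin{center}
\begin{tabular}{rp{0.67\textwidth}}
\textsc{GQ Axiom}:&\emph{If a point $P$ is not on a line $\ell$, then exactly one point of $\ell$ is collinear with $P$.}
\end{tabular}
\end{center}
It is \emph{thick} if every element is incident with at least three others. Its incidence graph then has diameter $4$ and girth $8$. These geometries were introduced by Tits \cite{Tits}. The \emph{classical} ones come from forms of Witt index $2$, and we count their duals as classical too. The main open problem about their symmetry is the following.

\begin{conj}[Kantor \cite{Kantor}]
Up to duality, the only non-classical finite thick flag-transitive generalized quadrangles are the one of order $(3,5)$ and the one of order $(15,17)$ obtained from the Lunelli--Sce hyperoval.
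\end{conj}

The conjecture is known for Moufang quadrangles \cite{FS}, distance-transitive quadrangles \cite{BVM} and antiflag-transitive quadrangles \cite{BLS18}. Burness, Feng and Lu \cite{BFL} recently proved it for groups that are primitive on both points and lines. A quadrangle is \emph{locally $(G,2)$-transitive} if $G$ is a group of collineations that is transitive on ordered pairs of collinear points and on ordered pairs of concurrent lines. Our purpose is to give a new proof of the following theorem.

\begin{thm}[Bamberg, Li and Swartz \cite{BLS21}]\label{thm:main}
A finite thick locally $(G,2)$-transitive generalized quadrangle is classical or is, up to duality, the unique generalized quadrangle of order $(3,5)$.
\end{thm}

The proof in \cite{BLS21} determines the abstract group $G$. It passes through the O'Nan--Scott theory of quasiprimitive groups, maximal factorizations, large maximal subgroups and machine computation, and finishes with the case analysis of \cite{BLS18}. The proof in \cite{BFL} also works through the maximal subgroups of the groups of Lie type. We never identify $G$, and we use no result of these three papers. In particular, the main theorem of \cite{BLS18} is reproved. Beyond elementary group theory and basic results from \cite{PT}, we need the list of $2$-transitive groups, the theorem that a finite half Moufang quadrangle is classical, a theorem of Hering, and the odd order theorem.

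Several ideas are borrowed. Separating the involutions that fix a pencil from those that fix a subgeometry goes back to Baer, and to Ostrom and Wagner \cite{OW}. The opening of Section~\ref{sect:edge} is a Thompson--Wielandt argument, as in van Bon \cite{vB}. According to \cite[Section 1]{BFL}, Feng and Thas have outlined an approach of that type to locally primitive quadrangles. The spread in Lemma~\ref{lem:spread} is a spread of symmetry in the sense of \cite{DBT}, and similar regular pairs occur in \cite[Section 3]{BLS21}. Lemma~\ref{lem:arith}(ii) and the count in Lemma~\ref{lem:abelian} also appear in \cite{BLS21}. The comparison of stabilizers in Lemma~\ref{lem:typeS} is close to Song \cite{Song}.

Section~\ref{sect:background} contains background. The \emph{kernel} at a point or line is the subgroup of $G$ fixing everything incident with it. For a smallest counterexample, the proof runs as follows.
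\begin{itemize}
\item A parity count shows that involutions fix large substructures (Section~\ref{sect:inv}).
\item The kernels at an incident point and line meet trivially, as otherwise the quadrangle is half Moufang (Theorem~\ref{thm:edge}). Hence they commute (Section~\ref{sect:commute}).
\item Both kernels have odd order (Theorem~\ref{thm:even}).
\item Involutions of the two local actions now lift to $G$, and their numbers of fixed points contradict Section~\ref{sect:inv} (Section~\ref{sect:odd}).
\end{itemize}

\section{Background}\label{sect:background}

\subsection{Permutation groups}\label{sect:groups}

For a finite group $X$, we write $O(X)$ for its largest normal subgroup of odd order and $X^\infty$ for the last term of its derived series. Let $L$ be $2$-transitive of degree $k+1\ge5$. Let $D$ be a point stabilizer, regarded as acting on the other $k$ points. Then $L$ has one of four types \cite[Tables 7.3, 7.4]{Cam}. The properties listed here are standard; see also \cite{Atlas}, \cite[Table 5.2.A]{KL} and \cite[Appendix 1]{Lie}.

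\begin{description}
\item[Rank one] $L$ has a normal subgroup $\PSL(2,q)$ (the \emph{linear} case), $\Sz(q)$, $\PSU(3,q)$ or $\Ree(q)$, where $q$ is a power of the \emph{characteristic} $p$, and $k=q$, $q^2$, $q^3$ or $q^3$ respectively. The group $P=O_p(D)$ is regular and contains its centralizer in $D$. A two-point stabilizer is a complement to $P$. It is an extension of a cyclic $p'$-group, the \emph{torus}, by a cyclic group of field automorphisms. Every nontrivial normal subgroup of $D$ contains $Z(P)$, which has order $q$. The only other nontrivial elementary abelian normal subgroup is $\Omega_1(P)$, of order $q^2$, in the Ree case.

Let $q$ be odd. In the unitary and Ree cases, each involution of $D$ fixes $q$ points. In the linear case it fixes one point if it lies in a torus, and $\sqrt q$ points otherwise. Its normal closure in $D$ contains $P$, except in $\Ree(3)\cong{\rm P\Gamma L}(2,8)$, where the closure is dihedral of order $18$.

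Leaving $\Ree(3)$ aside, $\soc(L)$ has a proper subgroup of index at most $k$ only if it is $\PSL(2,k)$ with $k\in\{5,7,11\}$ (index $k$), $\PSL(2,9)$ (index $6$) or $\PSU(3,5)$ (index $50$).

\item[Projective] $\soc(L)=\PSL(d,q)$ with $d\ge3$ and $q$ a power of $p$, and $k=q+\dots+q^{d-1}$. The group $M=O_p(D)$ of elations with the given center is the unique minimal normal subgroup of $D$, and $\SL(d-1,q)\le D/M\le\GammaL(d-1,q)$. The orbits of $M$ have length $q$, and its nontrivial elements fix $k-q^{d-1}$ points.

\item[Affine] $k+1=r^d$ with $r$ prime, and $D\le\GL(d,r)$ is transitive on nonzero vectors. Thus $O_r(D)=1$, and abelian normal subgroups of $D$ are cyclic and semiregular. If $r$ is odd, a normal subgroup of even order contains either $-1$ or $\SL(a,q)$, where $r^d=q^a$ and $a\ge3$ is odd. If $r=2$, then either $D\le\GammaL(1,2^d)$, or $D^\infty$ is $\SL(a,q)$, $\Sp(a,q)'$ or $G_2(q)'$ on its natural module, or $A_7$ with $d=4$. In the nonsolvable cases with $r=2$, each normal subgroup of even order contains $D^\infty$.

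\item[Type S] $D$ is almost simple, with socle $S$ as in Table~\ref{tbl:S}. The column $f$ gives the number of points fixed by a certain involution of $S$. This is a double transposition in $A_k$, a product of two commuting transvections in $\Omega^\pm(2d,2)$, and any involution in the other cases. Its class is preserved by all automorphisms of $S$ except triality on $\Omega^+(8,2)$, which does not extend to $D$.
\end{description}

\begin{table}[ht]
\caption{The groups of type S. In the last entry $d\ge3$.}\label{tbl:S}
\small
\begin{tabular}{llll|llll}
\toprule
$\soc(L)$&$k$&$S$&$f$&$\soc(L)$&$k$&$S$&$f$\\
\midrule
$A_{k+1}$&$\ge5$&$A_k$&$k-4$&$M_{22}$&$21$&$\PSL(3,4)$&$5$\\
$\PSL(2,11)$&$10$&$A_5$&$2$&$M_{23}$&$22$&$M_{22}$&$6$\\
$M_{11}$&$10$&$A_6$&$2$&$M_{24}$&$23$&$M_{23}$&$7$\\
$A_7$&$14$&$\PSL(3,2)$&$2$&HS&$175$&$\PSU(3,5)$&$15$\\
$M_{11}$&$11$&$\PSL(2,11)$&$3$&${\rm Co}_3$&$275$&McL&$35$\\
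$M_{12}$&$11$&$M_{11}$&$3$&$\Sp(2d,2)$&$2^{d-1}(2^d\pm1)-1$&$\Omega^\pm(2d,2)$&$2^{2d-3}-1$\\
\bottomrule
\end{tabular}
\end{table}

In every case $D$ has at most one nonabelian composition factor. Suppose an involution of $D$ fixes none of the $k$ points. Then either $L$ is alternating or symmetric with $k\ge6$ even, or the involution lies in $O_2(D)$ and $L$ is of rank one with $p=2$ or affine with $r$ odd.

\begin{thm}[Hering \cite{Her}]\label{thm:Hering}
Let $X$ be a finite transitive permutation group of degree greater than $2$. Suppose a point stabilizer has a normal subgroup $Z$ of even order that is semiregular on the other points. Let $Y$ be the normal closure of $Z$ in $X$. Then $Y=O(Y)Z$ or $Y$ is $2$-transitive.
\end{thm}

\subsection{Graph symmetry}

Let $\Gamma$ be the incidence graph of a finite thick locally $(G,2)$-transitive generalized quadrangle $\calQ$, with point set $\calP$ and line set $\calL$. Write $\Gamma_i(y)$ for the set of vertices at distance $i$ from $y$, and put $\Gamma(y)=\Gamma_1(y)$. Vertices at distance $4$ are \emph{opposite}, and an \emph{apartment} is an $8$-cycle. The stabilizer $G_y$ induces a $2$-transitive group $L_y$ on $\Gamma(y)$, with \emph{kernel} $K_y$.

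Throughout, $(w',v,w,x)$ is a path in which $v$ and $x$ are points. We put
\[
|\Gamma(v)|=m+1,\qquad |\Gamma(w)|=n+1,\qquad H=G_{vw},\qquad E=K_v\cap K_w,
\]
and say that $\calQ$ has \emph{order} $(m,n)$. In the usual notation, $m=t$ and $n=s$. Every statement is also used in its dual form. Let $D_v$ and $D_w$ be the groups induced by $H$ on $\Gamma(v)$ and $\Gamma(w)$. Let $\bK_v\trianglelefteq D_w$ and $\bK_w\trianglelefteq D_v$ be the images of $K_v$ and $K_w$. Then
\[
[K_v,K_w]\le E,\qquad D_v/\bK_w\cong H/K_vK_w\cong D_w/\bK_v .
\]
The subgroup $H$ is maximal in $G_v$ and in $G_w$. Since $\Gamma$ is connected, no nontrivial subgroup of $H$ is normal in both.

\subsection{Finite generalized quadrangles}

\begin{lem}[{\cite[1.2.1--1.2.3, 2.2.1, 1.4.1]{PT}}]\label{lem:basic}\leavevmode
\begin{enumerate}[(i)]
\item $|\calP|=(n+1)(mn+1)$ and $|\Gamma_4(v)|=mn^2$. Also $m\le n^2$, $n\le m^2$, and $m+n$ divides $mn(m+1)(n+1)$.
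\item If there is a thick subquadrangle of order $(m',n')$ with $n'<n$, then $m'n'\le n$.
\item If two sets of pairwise opposite points have sizes $a+1$ and $b+1$, and every point of one is at distance $2$ from every point of the other, then $ab\le n^2$.
\end{enumerate}
\end{lem}

A pair $(m,n)$ violating (i) is called \emph{infeasible}.

Let $\Fix(g)$ be the subgraph fixed by a collineation $g$. If it contains an edge, then by \cite[2.4.1]{PT} it is a tree of diameter at most $4$, a thick subquadrangle, or a \emph{grid}. By a grid we mean a subdivided complete bipartite graph containing an apartment. Subquadrangles of order $(m',1)$ or $(1,n')$ are grids. If $\Fix(g)$ contains an apartment and two adjacent vertices of valency at least $3$, then it is a thick subquadrangle.

It follows that $E$ is semiregular on the $m^2n^2$ apartments through $\{v,w\}$. It also follows that the \emph{root group} $K_{w'}\cap K_v\cap K_w$ is semiregular on $\Gamma(x)\sm\{w\}$. We call this root group \emph{full} if it has order $m$.

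\begin{thm}[\cite{TPV,FS}]\label{thm:Moufang}
If some root group is full, then $\calQ$ is classical.
\end{thm}

Indeed, $G$ is transitive on the paths $(w',v,w)$, so $\calQ$ is half Moufang. It is therefore Moufang by \cite{TPV}, and classical by \cite{FS}.

Benson's theorem \cite[1.9.1]{PT} states that if $g$ fixes $f$ points and maps $f'$ points to different collinear points, then $(m+1)f+f'\equiv mn+1\pmod{m+n}$. Suppose $g$ has order $2$ or $3$, or fixes a line pointwise. As there are no triangles, the points counted by $f'$ are then the non-fixed points on fixed lines. Substitution gives the following.

\begin{lem}\label{lem:Benson}\leavevmode
\begin{enumerate}[(i)]
\item If $g$ has order $2$ or $3$ and $\Fix(g)$ is a subquadrangle of order $(m',n')$, possibly a grid, then $m+n$ divides
\[m'n'(m+1)(n+1)-(m'n'+1)(m-m')(n-n').\]
In particular, $\gcd(m,n)$ divides $(m'n')^2$.
\item If an involution fixes $f\ge0$ points and no line, then $m+n$ divides $(m+1)(f-n-1)$.
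\item If $\Fix(g)$ is the ball of radius $2$ about $w$, then $m+n$ divides $mn(n+1)$.
\item If $\Fix(g)=\Gamma(v)\cup\Gamma(w)$, then $m+n$ divides $mn$.
\item If $g$ maps every point to an opposite point, then $m+n$ divides $mn+1$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:arith}
{\rm(i)} $m$ does not divide $n-1$. {\rm(ii)} If $m+1$ and $n+1$ are powers of $2$, then $m=n$.
\end{lem}

\begin{proof}
(i) Otherwise $m+n$ is coprime to $mn$, so it divides $(m+1)(n+1)$ and hence $m^2-1$. The quotient is $-1$ modulo $m$, so it is at least $m-1$. This gives $n\le1$.

(ii) Let $m=2^a-1$ and $n=2^b-1$ with $a<b$. Put $c=\gcd(a,b)$ and $g=\gcd(m,n)=2^c-1$. The odd number $(m+n)/2$ divides $mn$, hence $g^2$. Thus $n<2g^2$, which forces $b=2c$ and $a=c$. Then $n>m^2$, a contradiction.
\end{proof}

\section{Involutions}\label{sect:inv}

The results of this section hold for every thick $\calQ$, so we may apply them to subquadrangles.

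\begin{lem}\label{lem:parity}
If an involution $\theta$ fixes neither $y$ nor a neighbor of $y$, then the number of fixed vertices in $\Gamma_2(y)$ has the same parity as $|\Gamma(y)|$.
\end{lem}

\begin{proof}
The vertices $y$ and $y^\theta$ are opposite, since otherwise their midpoint would be fixed. So $\theta$ permutes the $|\Gamma(y)|$ midpoints of the geodesics joining them. Every fixed vertex in $\Gamma_2(y)$ is such a midpoint.
\end{proof}

\begin{lem}\label{lem:inv}
Let $\theta\in H$ be an involution.
\begin{enumerate}[(i)]
\item If $m$ is odd and $\theta\notin K_v$, then $\theta$ fixes an apartment and at least $n$ points opposite $v$.
\item If $\theta$ lies in no kernel, then it fixes an apartment. In particular, it fixes at least two neighbors of each of $v$ and $w$.
\item If $\theta$ lies in no kernel and $m,n$ are odd, then $\Fix(\theta)$ is a subquadrangle of some order $(m',n')$, and
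\[m'n'\le m\le m'^2n',\qquad m'n'\le n\le m'n'^2.\]
In particular, $n'=1$ implies $m'=n$.
\item If $m$ is even and $\Fix(\theta)$ is a subquadrangle of order $(m,n')$, then $n=mn'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $u\in\Gamma(v)$ be moved by $\theta$. By Lemma~\ref{lem:parity}, each of the $n$ other points on $u$ is collinear with a fixed point other than $v$. These fixed points are opposite $v$ and are distinct. Since $m+1$ is even, $\theta$ fixes two neighbors of $v$, so it fixes an apartment.

(ii) Otherwise $\Fix(\theta)$ lies in the ball of radius $2$ about a fixed vertex $c$. Take a path $(c,u,u',z)$ with $u$ not fixed. No fixed vertex is within distance $2$ of $z$, so $z$ has even valency by Lemma~\ref{lem:parity}. Hence so does a fixed neighbor of $c$, and (i) applies to that neighbor.

(iii) Suppose $\Fix(\theta)$ is a grid, say a subdivision of $K_{a+1,b+1}$ in which the lines have valency $2$. Then $a,b\ge n$ by (i), so $a=b=n$ by Lemma~\ref{lem:basic}(iii). The inequalities follow from (i) and Lemma~\ref{lem:basic}(ii), because $\Fix(\theta)$ has $m'n'^2$ points opposite $v$.

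(iv) A point collinear with a fixed point lies on a fixed line. So by Lemma~\ref{lem:parity} every point lies on a fixed line. Counting gives
\[(n+1)(mn+1)=(mn'+1)\bigl(n+1+m(n-n')\bigr),\]
whose roots are $n'=n$ and $n'=n/m$.
\end{proof}

\begin{lem}\label{lem:oddH}
Let $m=n$. Then $|H|$ is even in each of the following cases:
\begin{enumerate}[(i)]
\item $m+1$ is a power of $2$;
\item $K_v=K_w=1$, and $L_v$ and $L_w$ have socle $\PSL(2,m)$ with $m\ge5$ odd.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $|H|$ is odd. An involution $z\in G$ fixes no edge. So, up to duality, it fixes no line and fixes $f\le m^2+1$ pairwise opposite points. Here $f$ is even, because $|\calP|$ is even, and $f\equiv1\pmod m$ by Lemma~\ref{lem:Benson}(ii).

(i) Take $z$ central in a Sylow $2$-subgroup of $G$. This subgroup has order $2(m+1)^2$, while a Sylow $2$-subgroup of $G_v$ has order $m+1$. Hence $f=2(m+1)f_0$ for an integer $f_0$. Then $2f_0\equiv1\pmod m$, so $f\ge(m+1)^2$, a contradiction.

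(ii) Here $m=p^c\equiv3\pmod4$ and $H=P{:}C$. The tori of $L_v$ and $L_w$ in $C$ are the same group $T$, of order $(m-1)/2>1$. Indeed $T=C$ if $c=1$, and otherwise $T$ is the centralizer in $C$ of a Sylow subgroup for a primitive prime divisor of $p^c-1$. Each nontrivial element of $T$ fixes exactly two neighbors of each of its fixed vertices. So all of them fix precisely the same apartment $\Sigma$.

Involutions $\sigma\in G_v$ and $\sigma'\in G_w$ inverting $T$ act on $\Sigma$ as adjacent reflections. The involution $z\in\langle\sigma\sigma'\rangle$ therefore centralizes $T$ and fixes no vertex of $\Sigma$. So $T$ is semiregular on $\Fix(z)$, and $m-1$ divides $f$. Together with $f\equiv1\pmod m$ and $f\le m^2+1$, this gives $f=(m-1)^2$.

A point stabilizer has a single class of involutions, of size $m(m-1)/2$. So $C_G(z)$ is transitive on $\Fix(z)$, and $f$ divides $(m+1)(m^2+1)m(m-1)/2$. This is false, since $(m-1)/2$ is coprime to $(m+1)(m^2+1)m$.
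\end{proof}

\begin{lem}\label{lem:Ree3}
$L_v$ and $L_w$ are not both $\Ree(3)$.
\end{lem}

\begin{proof}
Otherwise $m=n=27$ and $E$ is a $3$-group. By Lemma~\ref{lem:inv}(i), an involution in $K_v$ would fix a subquadrangle of order $(27,3)$, contrary to Lemma~\ref{lem:basic}(ii). So the kernels have odd order, and a Sylow $2$-subgroup $\langle\theta\rangle$ of $H$ has order $2$. It fixes a subquadrangle of order $(3,3)$. By the Frattini argument, $C_G(\theta)$ induces on it a locally $2$-transitive group, whose edge stabilizer has odd order. This contradicts Lemma~\ref{lem:oddH}(i).
\end{proof}

\begin{lem}\label{lem:abelian}
If $G$ has a nontrivial abelian normal $r$-subgroup $N$, then $r=2$ and $|m-n|=2$.
\end{lem}

\begin{proof}
We claim that $mn+1$ is a power of $r$ divisible by $m+n$. Suppose some $N$-orbit contains two vertices at distance $2$, say points. By local primitivity $N$ is transitive, hence regular, on $\calP$. An element taking one point to an opposite point then does so for every point. The claim follows from Lemma~\ref{lem:Benson}(v).

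Otherwise $N$ is semiregular on vertices, and Lemma~\ref{lem:Benson}(v) again shows that $m+n$ divides $mn+1$. In particular $\gcd(m,n)=1$. Every point of $\Gamma_2(v)$ is collinear with the same number $b$ of points of $v^N\sm\{v\}$, and counting such pairs gives $|N|-1=bn$. Dually, $m$ divides $|N|-1$. Also $|N|\le mn+1$, since the points of $v^N$ are pairwise opposite. Hence $|N|=mn+1$, proving the claim.

Say $n<m$. Then $m+n$ is a power of $r$ that divides $(n-1)(n+1)$ and exceeds $2n$. This forces $r=2$ and $m+n=2(n+1)$.
\end{proof}

\section{Reduction to a trivial edge kernel}\label{sect:edge}

Theorem~\ref{thm:main} holds when $\min\{m,n\}\le3$, since all such quadrangles are known \cite[\S6.1, \S6.2]{PT}. By Theorem~\ref{thm:Moufang}, we may assume the following for the rest of the paper.

\begin{hyp}\label{hyp}
$\calQ$ is a counterexample to Theorem~\ref{thm:main} with as few vertices as possible. In particular, $m,n\ge4$ and no root group is full.
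\end{hyp}

\begin{lem}\label{lem:proj}
Let $L_w$ be projective. Suppose $1\ne g\in K_v$ acts on each $\Gamma(u)$, $u\in\Gamma(v)$, as a possibly trivial perspectivity with center $v$. Then $g$ fixes no vertex at distance $3$ from $v$.

Consequently, if $Q=O_p(K_v)\not\le K_w$, then $Q_x$ has index $q$ in $Q$ and is semiregular on $\Gamma(x)\sm\{w\}$. In particular $Q\cap K_x=1$, $q$ divides $m$, and $|Q|\le qm$.
\end{lem}

\begin{proof}
Otherwise $\Fix(g)$ is a thick subquadrangle of order $(m,n')$, with $n'=n-q^{d-1}$ or $n'=n/q$. Since $mn'\le n$ and $q^2<n\le m^2$, we get $d=3$ and $(m,n')=(q+1,q)$. This pair is infeasible. For the last part, note that $Q$ induces $M$ on $\Gamma(w)$.
\end{proof}

\begin{lem}\label{lem:TW}
If $E\ne1$, then $O_p(E)\ne1$ for some prime $p$.
\end{lem}

\begin{proof}
Otherwise the product of the components of $E$ is nontrivial, so it is not normal in, say, $G_v$. As $D_w$ has at most one nonabelian composition factor, $K_v$ has exactly one component outside $E$. Its normalizer in $G_v$ is $H$, so it has $m$ conjugates inside $E$. Then $60^m\le|E|\le m^2n^2\le m^6$, which is false.
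\end{proof}

For the rest of this section, suppose $A:=O_p(E)\ne1$, and write $Q_y=O_p(K_y)$. Then $A=Q_v\cap K_w=Q_w\cap K_v$.

\begin{prop}\label{prop:sym}
$A$ is normal in neither $G_v$ nor $G_w$.
\end{prop}

\begin{proof}
Suppose $A\trianglelefteq G_w$. Then $A$ fixes $\Gamma_2(w)$ pointwise and is semiregular on $\Gamma(w')\sm\{v\}$. Its $m+1$ conjugates in $G_v$ are normal in $K_v$ and meet trivially in pairs, so they commute. Put $A_w=\Omega_1(Z(A))$, define $A_u$ for $u\in\Gamma(v)$ by conjugation, and let $N=\langle A_u:u\in\Gamma(v)\rangle$. Then $N$ is elementary abelian and normal in $G_v$, and $N\cap K_w=A_w$.

The image $\overline N\trianglelefteq D_w$ contains the semiregular image of $A_{w'}$. So $L_w$ is affine, or of rank one in characteristic $p$. Let $a=|A_w|$ and $b=|\overline N|$. Then $a\le b$, and $a<n$ because no root group is full. We have
\begin{equation}\label{eq:ab}
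m\le\frac{a(b-1)}{a-1},\qquad na\le m^2 .
\end{equation}
The first inequality counts elements of $N$, with equality exactly when the $A_u$ cover $N$. For the second, take a line $y$ opposite $w$ and apply the dual of Lemma~\ref{lem:basic}(iii) to $\{w\}\cup y^{A_w}$ and $\Gamma_2(w)\cap\Gamma_2(y)$.

If $L_w$ is affine, then $a=b=p$, and \eqref{eq:ab} gives $n\le a$, a contradiction. So $L_w$ has rank one. By Lemma~\ref{lem:Benson}(iii), $m+n$ divides $mn(n+1)$, hence $n^2(n+1)$. Therefore $p$ divides $m$.

\textbf{Case 1:} $L_w$ is not linear, and $b=q$. Then \eqref{eq:ab} forces $a=2$ and $n=q^2$. As $m$ is even, Lemma~\ref{lem:parity} applied to a point opposite $v$ shows that each involution in $N$ fixes a point of $\Gamma_2(v)$. So it lies in some $A_u$, and $m=2(q-1)$. Now $(m+n)/2=(q^2+2q-2)/2$ is coprime to $mn$, so it divides $q^2+1$, which is false.

\textbf{Case 2:} $L_w=\Ree(3)$ and $b=9$. Then $a=3$ and $m\in\{9,12\}$, and $L_v$ acts faithfully on $m+1$ points of ${\rm PG}(2,3)$. As $5$ does not divide $|\PGL(3,3)|$, we get $m=12$ and $L_v=\PSL(3,3)$. But then $H$ is irreducible on $\overline N$, whereas it normalizes $Z(P)$.

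\textbf{Case 3:} $L_w$ is linear, or is a Ree group with $q\ge27$ and $b=q^2$. The normal closure of $N$ in $G_w$ centralizes $A_w$ and $K_w/A_w$. So the last term $X$ of its derived series centralizes $K_w$, is quasisimple, and induces $\soc(L_w)$. Put $e=(q-1)/\gcd(2,q-1)$, and let $T$ be a $p'$-subgroup of $X\cap H$ inducing the subgroup of order $e$ of a torus. This subgroup acts fixed-point-freely on $\overline N$, so $N_0:=N\cap X$ maps onto $\overline N$. The center of $X$ is a $p'$-group: in the linear case because $X$ has abelian Sylow $p$-subgroups, and in the Ree case because the multiplier is trivial. Hence $N=A_w\times N_0$, with both factors normalized by $H$.

No $A_u$ lies in $N_0$. Otherwise all those with $u\ne w$ would, and $N$ would be the direct product of the $A_u$. This gives $2^m\le b\le n\le m^2/2$, which is false. Now an element of $T$ acting nontrivially on $N$ is fixed-point-free on $N_0$ and trivial on $A_w$, so it normalizes no $A_u$ with $u\ne w$. Thus $T$ induces a semiregular group of order $e$ on $\Gamma(v)\sm\{w\}$, and $pe$ divides $m$.

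In the linear case $b=q$, and \eqref{eq:ab} now forces $a=p\le3$ and equality in the first inequality. So $N$ is covered by the subgroups $A_u$, which have prime order. One of them lies in $N_0$, a contradiction.

In the Ree case, let $P$ be the Sylow $3$-subgroup of $X\cap H$. For $u\ne w$ the image of $A_u$ in $\overline N$ is not central in $P$, so $[A_u,P]=Z(P)$. Hence $P$ does not normalize every $A_u$. It therefore induces a normal subgroup $P/\Omega_1(P)$ of $D_v$, elementary abelian of order $q$. So $L_v$ is of rank one or projective, in characteristic $3$. The first is impossible, as $e$ divides $m$. In the second case $m>12$, so the solvable normal subgroup of $D_v$ induced by $X\cap H$ consists of perspectivities with center $w$. These have fixed points in $\Gamma(v)\sm\{w\}$, contrary to the action of $T$.
\end{proof}

\begin{thm}\label{thm:edge}
$E=1$.
\end{thm}

\begin{proof}
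Suppose not. By Proposition~\ref{prop:sym}, $Q_v\not\le K_w$ and $Q_w\not\le K_v$. So each of $L_v$ and $L_w$ is affine with $r\ne p$, or is of rank one or projective in characteristic $p$. Also $p$ divides $m$ and $n$. The group $X=\langle Q_u:u\in\Gamma(v)\rangle Q_v$ is transitive on $\Gamma(v)$ and centralizes $K_v/Q_v$.

We use the following bound. Let $L_v$ have rank one, with $m=p^c$, and let $G_v$ act on a $p$-group $B$ having a subgroup whose stabilizer is $H$. Then
\begin{equation}\label{eq:size}
|B|\ge m^2 .
\end{equation}
This is clear if $c=1$. Otherwise take an element of prime power order that moves $w$ and whose order on $\Gamma(v)$ is a primitive prime divisor of $p^{2c}-1$, or is $9$ if $m=8$. Its action on $B/\Phi(B)$ forces this space to have dimension at least $2c$. In particular, \eqref{eq:size} applies to $B=Q_v$.

\textbf{Step 1:} \emph{neither local action is affine.} Suppose for now that $L_w$ is affine or has socle $\PSL(2,p)$. Let $B$ be $\Omega_1$ of the center of the group induced by $Q_v$ on $\Gamma_2(v)$, and write $|B|=p^e$. Then $B$ induces a group of order $p$ on each $\Gamma(u)$, $u\in\Gamma(v)$. Since $A$ is not normal in $G_v$, its image meets $B$ nontrivially. So the kernels of $B$ on the sets $\Gamma(u)$ are $m+1$ distinct hyperplanes with trivial intersection. Intersecting two of them, we see that
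\begin{equation}\label{eq:code}
p^{e-2}\ \text{divides}\ |Q_v\cap K_w\cap K_{w'}|,\ \text{which is a proper divisor of}\ m .
\end{equation}

Suppose $L_v$ is affine. The characters by which $K_v$ acts on the quotients of $B$ by these hyperplanes are permuted transitively by $X$ and fixed by $X$. So $K_v$ acts on $B$ by scalars, and $L_v$ acts faithfully on ${\rm End}(B)$, and on $B$ itself if $p=2$. All $m$ nontrivial characters of the translation group must occur. Hence $e^2\ge m+1$, and $e\ge m$ if $p=2$. With \eqref{eq:code}, and since $m+1$ is a prime power, only $(m,p,e)=(6,3,3)$ remains. This is impossible, as $7$ does not divide $|\PGL(3,3)|$.

Now let $L_w$ be affine. We have just seen that $L_v$ is not affine. If $L_v$ is projective, then $Q_v\cap K_w\cap K_{w'}\le Q_w\cap K_{w'}=1$ by Lemma~\ref{lem:proj}. So $e=2$ and $m\le p$, which is false. If $L_v$ has rank one, then $2c\le e\le c+1$ by \eqref{eq:size} and \eqref{eq:code}. So $L_v$ has socle $\PSL(2,p)$, and the dual of the previous paragraph gives a contradiction.

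\textbf{Step 2:} \emph{neither local action is projective.} Let $L_w$ be projective. If $L_v$ has rank one, then $m^2\le|Q_v|\le qm$, whereas $m^2\ge n>q^2$. If $L_v$ is projective, a nontrivial element of $A\le Q_w$ fixes a second neighbor of $x$, contrary to Lemma~\ref{lem:proj}.

\textbf{Step 3:} \emph{both local actions have rank one.} We may assume $m\ge n$. By Lemma~\ref{lem:Ree3}, we may also assume that $L_v\ne\Ree(3)$ if $m=n$. Normal $p$-subgroups of $D_v$ and $D_w$ are semiregular, so $Q_v$ is semiregular on $\Gamma_4(v)$. Put $X_0=X^\infty Q_v$. Then $X_0/Q_v$ is a quasisimple cover of $\soc(L_v)$.

If $L_v=\Ree(3)$, then $n=9$. Nontrivial modules for $\PSL(2,8)$ in characteristic $3$ have dimension at least $7$ \cite{JLPW}, so $|Q_v|\ge3^7=mn^2$. Then $|Q_v\cap K_w\cap K_{w'}|\ge m$, and this root group is full.

Otherwise let $X_0$ act on the set of $Q_v$-orbits in $\Gamma_4(v)$. By \eqref{eq:size}, the number of these orbits is a power of $p$ not exceeding $n^2/m\le m$. By the list of subgroups of small index in Section~\ref{sect:groups}, $X_0$ fixes one of them, unless $m=n=p\in\{5,7,11\}$ and $|Q_v|=p^2$. In the exceptional case $|A|=p$ and $|Q_w|=p^2$. A generator of $A$ then fixes exactly $\Gamma(v)\cup\Gamma(w)$, contrary to Lemma~\ref{lem:Benson}(iv).

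So $X_0$ fixes $y^{Q_v}$ for some $y\in\Gamma_4(v)$. The group $R=O_p(X_0\cap H)$ is normal in $H$ and transitive on $\Gamma(v)\sm\{w\}$. As $R=Q_vR_y$, the stabilizer $R_y$ is also transitive there, and it fixes the path $(v,w,x,u,y)$. By semiregularity of normal $p$-subgroups, $R_y$ lies in $Q_w$, then in $Q_x$, and then in $Q_u$. So the root group $K_w\cap K_x\cap K_u$ is full, a contradiction.
\end{proof}

\section{Commuting kernels}\label{sect:commute}

From now on $K_v\cong\bK_v$ and $[K_v,K_w]=1$. If $K_w\ne1$, then $\langle K_u:u\in\Gamma(v)\rangle$ is normal in $G_v$, is transitive on $\Gamma(v)$, and centralizes $K_v$. If also $L_v$ is almost simple, we write $X_v$ for the last term of the derived series of this group. Thus $X_v$ is quasisimple, centralizes $K_v$, and induces $\soc(L_v)$.

\begin{lem}\label{lem:hom}
Let $1\ne g\in K_v\cap K_x$, and suppose that $g$ fixes a second neighbor of $w'$, as it does when $K_w\ne1$. Then $\Fix(g)$ is a subquadrangle of order $(m,n')$, and $mn'\le n$.
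\end{lem}

\begin{proof}
The element $g$ fixes a path of length $5$, hence an apartment. It fixes all neighbors of the collinear points $v$ and $x$. Apply Lemma~\ref{lem:basic}(ii) if $\Fix(g)$ is thick, and Lemma~\ref{lem:basic}(iii) if it is a grid.
\end{proof}

\begin{lem}\label{lem:spread}
Suppose $K_v$ is transitive on $\Gamma(w)\sm\{v\}$. Suppose also that $G_v$ has a normal subgroup $R_v$, of prime power order coprime to $n$, that is regular on $\Gamma(v)$. Let $F_v$ be the set of points fixed by $R_v$. Then every line contains exactly one point of $F_v$, the group $R_v$ is semiregular on $\calP\sm F_v$, and $m+1$ divides $n-1$.
\end{lem}

Such a subgroup exists if $L_v$ is affine with $r\nmid n$, $K_w\ne1$ and $Z(K_v)=1$: take the translation subgroup of $\langle K_u:u\in\Gamma(v)\rangle$.

\begin{proof}
As $|R_v|=m+1$ is coprime to $|\Gamma_4(v)|$, the set $F_v$ contains a point opposite $v$. For every $y\in F_v$, projection from $v$ shows that $R_v$ is regular on $\Gamma(y)$. So no line contains two points of $F_v$.

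Since $G_{wx}=K_xG_{vwx}$, the group $G_v$ is transitive on $\Gamma_3(v)$, and it preserves $F_v$. Hence every line meets $F_v$, and $|F_v|=mn+1$. Each other point is collinear with a point of $F_v$, so has trivial stabilizer in $R_v$. Thus $m+1$ divides $n(mn+1)$, and so divides $n-1$.
\end{proof}

\begin{lem}\label{lem:linear}
Suppose $L_v$ and $L_w$ have rank one and odd characteristic, $L_w$ is linear, and $K_v\ne1$. Then $K_w\ne1$ and $m>n$.
\end{lem}

\begin{proof}
Here $\bK_v$ contains $P$, the unique minimal normal subgroup of $D_w$, which has order $n$. Suppose $K_w=1$. Then $D_v$ is a quotient of $D_w/P$, so $D_v'$ is cyclic of order dividing $n-1$. Thus $m$ divides $n-1$, contrary to Lemma~\ref{lem:arith}, unless $L_v=\Ree(3)$. In that case $9$ divides $n-1$, and $n$ is a sixth power because $D_v$ induces all automorphisms of $D_v'\cong C_9$. This is impossible for odd $n\le729$. So $K_w\ne1$.

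Suppose $m\le n$. The group $Y=X_v\cap H$ centralizes $K_v$, so it induces $1$ or $P$ on $\Gamma(w)$. The same holds for $Z(X_v)\le K_v$, whose order divides $6$; hence $Z(X_v)=1$. Then $|Y/Y'|<m\le n$, so $Y\le K_w$. Thus the torus $T_1=X_v\cap G_{ww'}$ lies in $K_w\cap K_{w'}$. By the dual of Lemma~\ref{lem:hom}, $m=n$ and each nontrivial element of $T_1$ fixes just two neighbors of $v$. So $L_v$ is linear. By symmetry, the torus $T_2=X_w\cap G_{vx}$ lies in $K_v\cap K_x$ and fixes a grid of order $(m,1)$.

Let $\Omega$ be the side of this grid containing $v$, so that $|\Omega|=m+1$. The group $X_v$ centralizes $T_2$, and so acts on $\Omega\sm\{v\}$. Its subgroup $O_p(Y)=O_p(K_w)$ is regular on $\Gamma(x)\sm\{w\}$, hence on $\Omega\sm\{v\}$. Therefore $m\in\{5,7,11\}$.

If $m$ is $5$ or $7$, a product of generators of $T_1$ and $T_2$ has order $2$ or $3$ and fixes exactly an apartment. This contradicts Lemma~\ref{lem:Benson}(i). If $m=11$, the stabilizer of $\Omega$ in $N_G(T_2)$ induces a $2$-transitive group of degree $12$ with point stabilizer $\PSL(2,11)$, that is, $M_{11}$. Every subgroup $\PSL(2,11)$ of $M_{11}$ fixes a point of $\Omega$, but $X_x$ is transitive on $\Omega$.
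\end{proof}

\section{Kernels of even order}\label{sect:even}

\begin{lem}\label{lem:O2}
If $L_w$ is not projective, then $O_2(K_v)=1$.
\end{lem}

\begin{proof}
Otherwise $Z=\Omega_1(Z(O_2(K_v)))$ is normal in $G_v$ and semiregular on $\Gamma(w)\sm\{v\}$. It is then semiregular on $\calP\sm\{v\}$. Now $G$ is not $2$-transitive on $\calP$, and $Z$ is not normal in $G$. So Theorem~\ref{thm:Hering} gives $O(G)\ne1$. As $O(G)$ is solvable, this contradicts Lemma~\ref{lem:abelian}.
\end{proof}

\begin{lem}\label{lem:projeven}
If $L_w$ is projective, then $|K_v|$ is odd.
\end{lem}

\begin{proof}
Suppose not, and let $Q=O_p(K_v)\cong M$. By Lemma~\ref{lem:proj}, $[Q_x,(K_x)_v]\le Q\cap K_x=1$. Suppose $n\notin\{6,12\}$, that is, $S=\PSL(d-1,q)$ is simple. If $K_x$ involved $S$, then $(K_x)_v$ would act nontrivially on the group $Q_x$ of elations with center $v$ and axis through $x$. So $\bK_v/M$ consists of scalars, and $S$ is a composition factor of $D_v$.

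For every $n$, then, $K_v$ contains an involution $\theta$ satisfying the hypothesis of Lemma~\ref{lem:proj}. We take $\theta\in Q$ if $q$ is even, and $\theta$ mapping to $-1$ in $\bK_v/M$ if $q$ is odd. Choose $x$ on its axis in $\Gamma(w)$. Then $\theta$ fixes only one neighbor of $x$. It acts nontrivially on the set $\Lambda$ of lines through $x$ of the projective space $\Gamma(w)$. Let $D_x$ be the group induced by $G_{wx}$ on $\Gamma(x)$.

If $n\notin\{6,12\}$, then $\theta$ acts nontrivially on the factor $S$ of $D_x$, so its image is not in $O_2(D_x)$. Hence $L_x$ is alternating or symmetric, $m$ is even, and $A_m\cong S$. This gives $(m,n)=(6,90)$ or $(8,30)$, both infeasible.

So $d=3$ and $q\le3$. If $L_x$ were alternating or symmetric with $m\ge6$, then $K_w$ would induce at least $A_m$ on $\Gamma(x)$, which $\theta$ does not centralize. Hence the image of $\theta$ lies in $O_2(D_x)$, and $\theta$ maps into a normal $2$-subgroup of $G_{wx}/K_wK_x$. As $\theta$ is a transposition on $\Lambda$, the group $K_x$ induces at least $A_{q+1}$ on $\Lambda$. It follows that $\bK_v$ has index at most $2$ in $D_w$, is transitive, and has trivial center.

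Thus $\bK_w$ has index at most $2$ in $D_v$. By Lemma~\ref{lem:O2}, $L_v$ is affine with $r$ odd, and $-1\notin\bK_w$. By Lemma~\ref{lem:spread}, either $r=3$ or $m+1$ divides $n-1$. Since $q$ divides $m$, the only feasible pairs $(m,n)$ are $(4,6)$ and $(8,6)$. In both, $\bK_w$ has even order and so contains $-1$, a contradiction.
\end{proof}

We now know that $O_2(K_y)=1$ for every vertex $y$. This has a useful consequence:
\begin{equation}\label{eq:twin}
\text{\emph{an involution $\theta\in K_v$ that acts on $\Gamma(w)$ like some $\theta'\in K_x$ lies in $K_x$.}}
\end{equation}
Indeed, $\theta$ and $\theta'$ are involutions centralizing $K_w$, and $\theta\theta'\in K_w$. So $\theta\theta'\in O_2(Z(K_w))=1$.

\begin{lem}\label{lem:evenrank1}
If $|K_v|$ is even, then $L_w$ has rank one and odd characteristic.
\end{lem}

\begin{proof}
Otherwise, by the last two lemmas, $L_w$ is of type S or affine. In each case we choose an involution $\theta\in K_v$, fixing $n'$ points of $\Gamma(w)\sm\{v\}$, and we take $x$ among these points.

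\emph{Type S.} Take $\theta$ as in Table~\ref{tbl:S}. If $n$ is odd, then $\theta$ fixes an apartment by Lemma~\ref{lem:inv}(i). If $n$ is even, it does so by \eqref{eq:twin} and Lemma~\ref{lem:hom}. So for $n>5$ there is a thick subquadrangle of order $(m,n')$, and
\[\max\{4,\sqrt n\}\le m\le\min\{n/n',\,n'^2\}.\]
The table leaves only the infeasible pairs $(4,10)$ and $(4,14)$. If $n=5$, then \eqref{eq:twin} and Lemma~\ref{lem:hom} give $m\le5$, so $m=5$.

\emph{Affine with $r$ odd.} Here $\bK_v\ge\SL(a,q)$ with $a\ge3$. Take $\theta\in\SL(a,q)$. By \eqref{eq:twin} it lies in $K_v\cap K_x$, which is normal in $G_{vwx}$ and so contains a transvection $g$. The order of $g$ is coprime to $n$, so Lemma~\ref{lem:hom} applies and gives $m(q^{a-1}-1)\le n$. This contradicts $n\le m^2$.

\emph{Affine with $r=2$.} Take $\theta$ with $n'$ as large as possible. By Lemma~\ref{lem:inv}(i) it fixes a thick subquadrangle of order $(m,n')$, so $n'\le\sqrt n$. Hence $n=q^2-1$ and $n'=q-1$, where $q\ge4$ is a power of $2$. Moreover $D_w\le\GammaL(1,q^2)$, or $D_w^\infty$ is $\SL(2,q)$, $A_6$ or $A_7$. Now $q\le m\le q+1$, and $m=q+1$ by Lemma~\ref{lem:inv}(iv).

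We are left with $(m,n)=(5,5)$ and $(m,n)=(q+1,q^2-1)$. The index $|D_w:\bK_v|$ divides $2$ in the first case and $2(q-1)\log_2q$ in the second. So it is not divisible by $m$, and $K_w\ne1$. In both cases the centralizer of $\bK_v$ in $D_w$ has odd order. For $D_w\le\GammaL(1,q^2)$, this holds because the Sylow $2$-subgroups are cyclic and $O_2(D_w)=1$.

Since $m+1\equiv2\pmod4$, the group $L_v$ is almost simple and $X_v\cap H$ contains a $2$-element $g$ acting nontrivially on $\Gamma(v)$. It fixes a second neighbor of $v$, say $w'$. As $g$ centralizes $K_v$, it lies in $K_w\cap K_{w'}$. So $n\le m$ by Lemma~\ref{lem:hom}, and $m=n=5$. Now $\theta g$ is an involution fixing exactly two neighbors of each of $w',v,w,x$. It therefore fixes exactly an apartment, contrary to Lemma~\ref{lem:Benson}(i).
\end{proof}

\begin{thm}\label{thm:even}
$K_v$ and $K_w$ have odd order.
\end{thm}

\begin{proof}
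Suppose $|K_v|$ is even. Then $L_w$ has rank one and odd characteristic $p$, and $\bK_v\ge P$ unless $L_w=\Ree(3)$. Choose an involution $\theta\in K_v$, in a torus of $L_w$ if possible, and let it fix $x$. By Lemma~\ref{lem:inv}(i), $\Delta=\Fix(\theta)$ contains an apartment. If $\Delta$ is a grid, then $L_w$ is linear, $\theta$ lies in a torus, and $\theta\in K_x$ by \eqref{eq:twin}. So in every case $\Delta$ is a subquadrangle of order $(m,n')$, with $mn'\le n$.

By Lemma~\ref{lem:inv}(iv), $m$ is odd. By Lemma~\ref{lem:evenrank1}, $K_w$ is solvable, and hence so is $D_v$. Thus $L_v$ has rank one and odd characteristic, or is affine with $r=2$.

\textbf{Case 1:} $n'>1$. We claim that $m$ is a power of $p$ and $m+1$ is not a power of $2$. If $L_w$ is linear, then $m=n'=\sqrt n$. The normal closure of $\theta$ contains a subgroup of order $(m+1)/2$ of the torus, and this number is odd by the choice of $\theta$. If $L_w=\Ree(3)$, then $m\le9$, and feasibility gives $m=9$.

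Otherwise $n=q^3$ and $n'=q$, and $\theta$ lies in a torus. (In the unitary case, the normal closure of any involution of $D_w$ meets the torus in a subgroup of even order.) The involutions of $K_v$ that lie in tori form one $K_v$-class, which is preserved by $H$. Since $K_v$ has metacyclic Sylow $2$-subgroups, it has at most three classes of involutions. So $G_v$ preserves this class too, and $C_{G_v}(\theta)$ is $2$-transitive on $\Gamma(v)$. Also $C_{K_v}(\theta)$ is transitive on the fixed points in $\Gamma(w)\sm\{v\}$, and likewise with $x$ in place of $v$. Hence $C_G(\theta)$ is locally $2$-transitive on $\Delta$. As $m\ge q^{3/2}>5$, Hypothesis~\ref{hyp} shows that $\Delta$ is classical. So $m=p^c$ with $c\ge2$, and the claim follows.

Thus $L_v$ has rank one and characteristic $p$. Now $p$ divides $|D_v'|$ but not $|(D_w/\bK_v)'|$, so $K_w\ne1$. The centralizer of $\bK_v$ in $D_w$ is a $p$-group. So the $p'$-elements of $X_v\cap G_{ww'}$ lie in $K_w\cap K_{w'}$, and Lemma~\ref{lem:hom} gives $n\le m$. This contradicts $mn'\le n$.

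\textbf{Case 2:} $n'=1$. Then $L_w$ is linear. By Lemma~\ref{lem:linear}, $L_v$ is affine, say $m+1=2^a\ge8$.

We first show that $K_w\ne1$. The kernel at each point contains exactly $n$ conjugates of $\theta$, and each conjugate lies in $2(m+1)$ such kernels. So $2(m+1)$ divides $(n+1)(mn+1)$, whence $n\equiv\pm1\pmod{m+1}$. Write $n=p^f$. If $f$ is odd, then $m\le p$, so $f=1$. If $f$ is even, then the $2$-part of $n-1$ is at most $f(p+1)$, so $p^{f/2}<m+1\le f(p+1)$ and $f\le4$. So the odd part of $|D_w/P|$ divides $n-1$. By Lemma~\ref{lem:arith}(i), $D_v$ is not a quotient of $D_w/P$, and therefore $K_w\ne1$.

As $Z(K_v)=1$, Lemma~\ref{lem:spread} applies to a subgroup $R_v$ centralizing $K_v$. We claim that $R_v$ commutes with its conjugate $R_x$. Let $\Omega_v\ni v$ and $\Omega_x\ni x$ be the two sides of the grid $\Delta$. The group $R_v$ centralizes $\theta$, so $x^{R_v}=\Omega_x$. The $m+1$ points of $F_v$ collinear with $x$ are then collinear with all of $\Omega_x$, so they form $\Omega_v$. Thus $R_v$ fixes $\Omega_v$ pointwise, and likewise $R_x$ fixes $\Omega_x$ pointwise.

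Hence $[R_v,R_x]$ lies in $K_v\cap K_x$, which is metacyclic and is centralized by $R_v$ and $R_x$. For $\rho\in R_x$, the map $\tau\mapsto[\tau,\rho]$ is therefore a homomorphism on $R_v$, with image of order at most $4$. So $R_v\cap R_v^\rho\ne1$. By Lemma~\ref{lem:spread}, $R_v^\rho$ also fixes $F_v$ pointwise. Thus $[\tau,\rho]$ fixes $F_v$ and $\Gamma(v)$ pointwise. It then fixes $\Gamma_2(v)$ pointwise, so it lies in $E=1$. This proves the claim.

Now $N=\langle R_y:y\in\Gamma(w)\rangle$ is elementary abelian. It contains elements taking $w$ to any line concurrent with $w$. By connectivity, $N$ does not depend on $w$, so it is normal in $G$ and regular on $\calL$. Lemma~\ref{lem:abelian} gives $n=m+2=2^a+1$.

The group $X_w\cap H$ is normal in $H$, and is abelian modulo $O_p(K_v)$. Since $O_2(D_v)=1$, its $2$-elements lie in $K_v$. Hence a Sylow $2$-subgroup of $X_w\cap G_{vx}$ lies in $K_v\cap K_x$. It is cyclic of order $(n-1)/2\ge4$, so it contains an element $h$ with $h^2=\theta$. Then $\Fix(h)=\Delta=\Fix(h^2)$, and so $C_N(h)=C_N(h^2)$. On the $\mathbb F_2$-space $N$, the nilpotent map $h-1$ thus has the same kernel as its square. So $h$ centralizes $N$ and fixes every line, a contradiction.
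\end{proof}

\section{Kernels of odd order}\label{sect:odd}

By Theorem~\ref{thm:even}, every involution of $D_v$ or $D_w$ lifts to an involution of $H$ lying in no kernel. By Lemma~\ref{lem:inv}(ii), neither local action has an involution with a unique fixed point. So neither is of rank one in characteristic $2$, and neither is affine containing $-1$. Moreover,
\begin{equation}\label{eq:top}
D_v/O(D_v)\cong H/O(H)\cong D_w/O(D_w).
\end{equation}
For an involution $\theta\in H$, let $m'+1$ and $n'+1$ be its numbers of fixed vertices in $\Gamma(v)$ and $\Gamma(w)$. If $m',n'\ge2$, then Lemmas~\ref{lem:basic}(ii) and~\ref{lem:Benson}(i) give
\begin{equation}\label{eq:test}
m'n'\le\min\{m,n\},\qquad \gcd(m,n)\ \text{divides}\ (m'n')^2 .
\end{equation}
By Lemma~\ref{lem:inv}(iii), this also holds whenever $m$ and $n$ are odd.

\begin{lem}\label{lem:affproj}
$L_v$ and $L_w$ are not both affine, and neither is projective.
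\end{lem}

\begin{proof}
Suppose both are affine. If $r=2$ for both, then $m=n$ by Lemma~\ref{lem:arith}(ii). Otherwise one of them involves $\SL(a,q)$ with $a\ge3$ and $q$ odd, and $m=n$ by \eqref{eq:top}. Write $m=r^d-1$, where $d\ge3$. The group $H$ contains an involution, by Lemma~\ref{lem:oddH}(i) when $r=2$. Both $m'$ and $n'$ have the form $r^e-1$ with $0<e<d$. So a primitive prime divisor of $r^d-1$ violates \eqref{eq:test}. If there is no such prime, then $m=63$ and $m',n'\ge7$, and \eqref{eq:test} fails again.

Let $L_w$ be projective. By \eqref{eq:top}, either $L_v$ is projective with the same $d$ and $q$, or $q$ is odd and $L_v$ is affine with $m=q^{d-1}-1$. In the second case $M$ is not a chief factor of $D_v$, so $K_v\ne1$. Then $q$ divides $m$ by Lemma~\ref{lem:proj}, which is false.

In the first case $m=n$. If $q$ is even, then both kernels are trivial. Taking $\theta\in M$ gives $m'=n'=m-q^{d-1}$, and $m$ does not divide $m'^4$. If $q$ is odd, take $\theta$ mapping into the image of $\SL(d-1,q)$ in $H/O(H)$. It has two nonzero eigenspaces in each local action, so $m'\equiv n'\equiv1\pmod p$. As $p$ divides $m$, this contradicts \eqref{eq:test}.
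\end{proof}

\begin{lem}\label{lem:typeS}
Neither local action is of type S.
\end{lem}

\begin{proof}
Let $L_w$ be of type S, and take $\theta$ as in Table~\ref{tbl:S}. By \eqref{eq:top}, $L_v$ is of type S or is affine with $r=2$, and it has the same simple factor $S$. If $m=n$, then $m'=n'=f$, and no entry of the table satisfies \eqref{eq:test}. If $m\ne n$, then $(m,m')$ and $(n,n')$ are two different entries for the same group in the following list.
\begin{center}
\begin{tabular}{ll|ll}
\toprule
$A_5$&$(5,1),\ (10,2),\ (15,3)$&$A_8$&$(8,4),\ (15,3),\ (35,7)$\\
$A_6$&$(6,2),\ (10,2),\ (15,3)$&$\PSL(3,2)$&$(7,3),\ (14,2)$\\
$A_7$&$(7,3),\ (15,3)$&$\PSL(3,4)$&$(21,5),\ (63,15)$\\
\bottomrule
\end{tabular}
\end{center}
When $\{m,n\}=\{5,10\}$, all involutions of $H$ are conjugate. So $\Fix(\theta)$ is a subquadrangle, and \eqref{eq:test} applies here too. The only pairs satisfying \eqref{eq:test} are $\{m,n\}=\{6,10\}$ and $\{6,15\}$. The first is infeasible, and the second gives a subquadrangle of infeasible order $(2,3)$.
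\end{proof}

Up to duality, $L_w$ now has rank one. By \eqref{eq:top}, $H/O(H)$ is a $2$-group. So $L_v$ has rank one or satisfies $D_v\le\GammaL(1,2^a)$, and $m$ and $n$ are odd.

\begin{lem}\label{lem:parityH}
A local action of rank one is linear if and only if $|H|$ is odd. In that case $q\equiv3\pmod4$.
\end{lem}

\begin{proof}
The unitary and Ree groups, and the linear groups with $q\equiv1\pmod4$, have stabilizers of even order. Suppose $L_w$ is linear and $|H|$ is even. Then its torus contains an involution, for which $n'=1$, and so $m'=n$ by Lemma~\ref{lem:inv}(iii). According to the type of $L_v$, we have $m=n^2$, $n^3$ or $(n+1)^2-1$. So $L_v$ is linear and $m=n^2$. An involution in a torus of $L_v$ now has $m'=1$ and $n'=m>n$, which is absurd.
\end{proof}

\begin{lem}\label{lem:mixed}
$L_v$ is not affine.
\end{lem}

\begin{proof}
Suppose $m+1=2^a$ and $D_v\le\GammaL(1,2^a)$. First assume $\bK_v\ge P$. Let $R_v$ be a Sylow $2$-subgroup of the preimage in $G_v$ of the translation group. Then $R_v$ is regular on $\Gamma(v)$, and its normalizer in $G_v$ is transitive on its $m$ nontrivial characters. Since $|O_p(K_v)|=n\le m^2<3^m$, it centralizes the Frattini quotient of $O_p(K_v)$. By coprime action it centralizes $O_p(K_v)$ and then $K_v$, so it is normal in $G_v$. Lemma~\ref{lem:spread} shows that $2^a$ divides $n-1$. This is impossible if $n\equiv3\pmod4$. If $n=q^3$, it gives $m<q$, contrary to $n\le m^2$.

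So $\bK_v\not\ge P$. Since $D_w/\bK_v$ is metacyclic, either $L_w=\Ree(3)$, or $L_w$ is linear with $n=p$ and $K_v=1$. In the linear case $D_w$ is a quotient of $D_v$, so $p$ divides $2^a-1\le p^2$ and $(p-1)/2$ divides $a$. As $p\equiv3\pmod4$, this forces $m=n=7$, contrary to Lemma~\ref{lem:oddH}(i).

In the Ree case, an involution has $n'=3$ and $m'=2^{a/2}-1$. By \eqref{eq:test}, $m$ is $15$ or $63$. The pair $(63,27)$ is infeasible. For $(15,27)$, Lemma~\ref{lem:Benson}(i) requires $42$ to divide $1152$, which is false.
\end{proof}

One case remains, and it completes the argument.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume Hypothesis~\ref{hyp}. By the results of this section, $L_v$ and $L_w$ both have rank one and odd characteristic.

Suppose $|H|$ is odd, so that both are linear. If a kernel is nontrivial, then Lemma~\ref{lem:linear} and its dual give both $m>n$ and $n>m$. So $K_v=K_w=1$. Then $D_v\cong D_w$ and $m=n$, contrary to Lemma~\ref{lem:oddH}(ii).

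So $|H|$ is even, and each local action is unitary or Ree. An involution $\theta\in H$ has $m=m'^3$ and $n=n'^3$, and Lemma~\ref{lem:inv}(iii) gives $m=n=q^3$. Comparing Sylow $2$-subgroups, we see that both actions are unitary or both are Ree. In the second case $q\ge27$, by Lemma~\ref{lem:Ree3}.

Suppose $K_v\ne1$. The normal subgroup $Y=X_w\cap H$ of $H$ has Sylow $p$-subgroups of order $q^3$, since the multiplier of $\soc(L_w)$ is a $p'$-group. It contains an involution, so its image in $D_v$ contains $O_p(D_v)$, also of order $q^3$. Hence $Y\cap K_v$ is a $p'$-group. But it contains $[O_p(K_v),Y]\ne1$, a contradiction. So $K_v=1$, and similarly $K_w=1$.

In the Ree case, $C_G(\theta)/\langle\theta\rangle$ acts on the subquadrangle $\Fix(\theta)$ of order $(q,q)$. It has trivial kernels, local actions with socle $\PSL(2,q)$, and an edge stabilizer of odd order. This contradicts Lemma~\ref{lem:oddH}(ii).

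In the unitary case, $P=O_p(H)$ is regular on both $\Gamma(v)\sm\{w\}$ and $\Gamma(w)\sm\{v\}$. So a $p'$-element $h\in H$ fixes exactly $|C_P(h)|+1$ neighbors of each of its fixed vertices. Take a $2$-element $g$ of the torus that inverts $Z(P)$. Then $C_P(g)=1$ and $C_P(g^2)=Z(P)$. Thus $g$ induces an involution on the subquadrangle $\Fix(g^2)$ of order $(q,q)$, and it fixes exactly an apartment there. This contradicts Lemma~\ref{lem:Benson}(i). Hence there is no counterexample.
\end{proof}

\end{document}
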